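\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the Brill--Noether theorem for curves on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson and Vemulapalli determined which splitting types of line bundles occur on a general curve on a Hirzebruch surface. They also found the dimensions of the resulting strata and proved them smooth in characteristic zero. We give a short, self-contained proof of their theorem. Its difficult part is the dominance of a determinant map. We show that the differential of this map is surjective at a bidiagonal matrix, by an induction whose only step is a form of Noether's $AF+BG$ theorem.
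\end{abstract}

\maketitle

\section{Introduction}

Brill--Noether theory asks which line bundles a curve carries, and in how large a family. On a general curve, the line bundles with given degree and number of sections form a smooth variety of the expected dimension \cite{GH,Gie}. A curve $C$ with a map $\alpha\colon C\to\pp^1$ of small degree $k$ behaves differently. There it is better to sort line bundles $L$ by their \emph{splitting type}, the sequence $\vec e=(e_1\le\cdots\le e_k)$ for which $\alpha_*L\cong\cO(\vec e):=\bigoplus_i\cO_{\pp^1}(e_i)$. Write $U^{\vec e}(C)\subset\Pic(C)$ for the locus of line bundles of type $\vec e$. For a general cover, each non-empty $U^{\vec e}(C)$ is smooth of codimension
\[u(\vec e):=h^1(\pp^1,\mathcal{E}nd\,\cO(\vec e))=\sum_{i,j}\max\{0,e_i-e_j-1\}\]
by \cite{refined}; see also \cite{cpj,llv}.

Larson and Vemulapalli \cite{LV} found the corresponding statements for curves in the plane and on Hirzebruch surfaces. The purpose of this paper is to give a short proof of their results. The ground field is algebraically closed, of any characteristic, and smooth curves are projective and irreducible.

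\begin{thm}[{\cite[Theorem 1.1]{LV}}]\label{plane}
Let $\alpha$ be the projection of a smooth plane curve $C$, of degree $k$ and genus $g$, from a point outside it. Every splitting type occurring on $C$ satisfies $e_{i+1}-e_i\le1$ for all $i$. For such a type and general $C$, the variety $U^{\vec e}(C)$ is non-empty of pure dimension $g-\#\{(i,j):e_i-e_j\ge2\}$, and it is smooth in characteristic zero.
\end{thm}

\subsection{Curves on Hirzebruch surfaces}
Fix $m\ge0$. Let $C$ be a smooth curve on the Hirzebruch surface $\ff_m$, and suppose that the ruling restricts to a map $\alpha\colon C\to\pp^1$ of degree $k\ge1$. Let $D\ne C$ be the directrix; for $m=0$, take any member of the other ruling different from $C$. Put $\Delta=C\cap D$ and $\delta=\deg\Delta$. The numbers $k$ and $\delta$ fix the linear system of $C$, and ``general'' refers to this linear system. By adjunction, the genus is
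\begin{equation}\label{genus}
g=\binom k2m+(k-1)(\delta-1).
\end{equation}
For two splitting types, set
\begin{align*}
U^{\vec e,\vec f}(C)&:=\{L\in\Pic(C):\alpha_*L\cong\cO(\vec e),\ \alpha_*L(\Delta)\cong\cO(\vec f)\},\\
v(\vec e,\vec f)&:=h^1\bigl(\pp^1,\mathcal{H}om(\cO(\vec e),\cO(\vec f))\otimes(\cO\oplus\cO(m))\bigr).
\end{align*}
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.5]{LV}}]\label{main}
For any smooth $C\subset\ff_m$ as above, $U^{\vec e,\vec f}(C)$ is empty unless
\begin{enumerate}
\item $f_i\ge e_i$ for $1\le i\le k$,
\item $f_i\ge e_{i+1}-m$ for $1\le i\le k-1$, and
\item $\sum_i(f_i-e_i)=\delta$.
\end{enumerate}
If these conditions hold and $C$ is general, then $U^{\vec e,\vec f}(C)$ is non-empty of pure dimension
\[g-u(\vec e)-u(\vec f)+v(\vec e,\vec f),\]
and in characteristic zero it is smooth.
\end{thm}

\begin{cor}[{\cite[Corollary 1.9]{LV}}]\label{single}
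The inequality $\sum_{i<k}\max\{0,e_{i+1}-e_i-m\}\le\delta$ is necessary for $U^{\vec e}(C)$ to be non-empty. For general $C$ it is also sufficient.
\end{cor}

\subsection{Earlier work}
Line bundles on $C$ correspond to ways of writing its equation as a determinant. This is classical for plane curves (see \cite{Bea}) and for spectral curves \cite{BNR}, and the version needed here is Wood's parameterization \cite{Wood}. Larson and Vemulapalli use it to reduce Theorem~\ref{main} to the dominance of a determinant map \cite[Lemma 3.2]{LV}. We follow them in this reduction.

Their proof of dominance is a long computation of the differential on a space of pairs of triangular matrices. One part of the tangent space is handled by induction on $k$. The other is handled by expanding the determinant term by term and applying an interpolation lemma. The two calculations take place at different points, so a flat limit is needed to combine them. We know of no other proof of the general statement.

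Some special cases have been studied separately. Over $\mathbb C$, Chiantini and Migliore \cite[Theorem 5.1]{CM} had earlier found the degree matrices of the determinantal representations of a general plane curve. They use incidence varieties of points and an induction resting on the previously known $2\times2$ case. For $\delta=0$, Nollau \cite{Nol} obtained the dimension formula assuming non-emptiness. Also for $\delta=0$, Rayan \cite[Proposition 2.1]{Ray} realizes each allowed type on some cyclic cover, and appeals to \cite{LV} for the general curve.

\subsection{Techniques and outline of the paper}
Like \cite{LV}, we study the differential of the determinant by induction on $k$. What is new is the point at which we compute it and the form of the induction. Take a bidiagonal matrix with diagonal $\ell_1,\dots,\ell_k$ and superdiagonal $s_1,\dots,s_{k-1}$. Deleting its first row and column leaves a matrix of the same kind, and so does deleting its last row and column. By induction, the image of the differential therefore contains all multiples of $\ell_1$ and all multiples of $\ell_k$. Only the values on the finite scheme $\ell_1=\ell_k=0$ remain to be prescribed, and the single entry in the lower left corner does this. No limit or expansion of the determinant is required.

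Section~\ref{dictionary} proves the correspondence between line bundles and matrices. It is a version of \cite[Section 2]{LV} for one curve at a time, which makes stacks and quotient varieties unnecessary; compare \cite[Proposition 4.1]{Ray} for $\delta=0$. Section~\ref{dominance} proves dominance and Theorem~\ref{main}. Section~\ref{consequences} deduces the other two statements. No result of the papers discussed above is used in the proofs.

\section{Splitting loci via determinantal representations}\label{dictionary}

\subsection{Notation}
Let $V=\cO_{\pp^1}\oplus\cO_{\pp^1}(m)$, and let $\gamma\colon\ff_m=\pp V\to\pp^1$ be the ruling. Denote the class of a fiber by $F$ and the tautological class by $H$, so that $\gamma_*\cO(H)=V$ and $D\sim H-mF$. The summands of $V$ give fiber coordinates $x\in H^0(\cO(H))$ and $y\in H^0(\cO(D))$, with $D=\{y=0\}$. For $a\ge0$, put
\[R_{a,b}:=H^0(\ff_m,\cO(aH+bF))=\bigoplus_{i=0}^aH^0(\pp^1,\cO(b+im))\,x^{a-i}y^i.\]
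Thus $R_{1,b}\neq0$ exactly when $b\ge-m$, and $R_{1,b}$ consists of multiples of $y$ when $b<0$. We use two standard facts, both obtained by pushing forward along $\gamma$.
\begin{enumerate}
\item[(A)] For $a,b\ge0$, the bundle $\cO(aH+bF)$ is globally generated and has $H^1=0$.
\item[(B)] For every $b$, all direct images $R^i\gamma_*\cO(-H+bF)$ vanish, and hence so does all cohomology of $\cO(-H+bF)$.
\end{enumerate}
Also, $\cO(-H-D)$ is the relative canonical bundle, so $R^1\gamma_*\cO(-H-D)\cong\cO_{\pp^1}$.

Throughout this section, $\iota\colon C\hookrightarrow\ff_m$ is a fixed smooth curve with equation $P\in R_{k,\delta}$. In a family over a finite type scheme $T$, we keep the same names for maps and bundles after taking the product with $T$. We give $U^{\vec e,\vec f}(C)$ its usual scheme structure, as in \cite{LV}. That is, a line bundle $L$ on $C\times T$ maps $T$ into $U^{\vec e,\vec f}(C)$ exactly when $\alpha_*L\cong\cO(\vec e)$ and $\alpha_*L(\Delta)\cong\cO(\vec f)$ Zariski locally on $T$.

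\subsection{Line bundles and matrices}
Let
\[W:=\Hom\bigl(\gamma^*\cO(\vec e)(-H),\gamma^*\cO(\vec f)\bigr).\]
This is the vector space of $k\times k$ matrices $M$ with entries $M_{ij}\in R_{1,f_i-e_j}$. When condition (3) holds, the determinant is a morphism
\[\phi\colon W\to R_{k,\delta},\]
and we write $X_P$ for its scheme-theoretic fiber over $P$.

The next lemma is the resolution of the diagonal of a $\pp^1$-bundle. In \cite{LV} the resulting sequence is taken from Str{\o}mme \cite{Str}.

\begin{lem}\label{tomatrix}
Let $T$ be non-empty, and let $L$ be a line bundle on $C\times T$ with $\alpha_*L\cong\cO(\vec e)$ and $\alpha_*L(\Delta)\cong\cO(\vec f)$. Then {\rm(3)} holds, and there is a family of matrices $M\colon T\to X_P$ with $\coker M\cong\iota_*L(\Delta)$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the two projections of $C\times_{\pp^1}\ff_m$. The graph $\Gamma$ of $\iota$ is the divisor of the section $p^*y\,q^*x-p^*x\,q^*y$ of $p^*\cO(\Delta)\otimes q^*\cO(H)$. Over $T$ we thus have an exact sequence
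\[0\to p^*L\otimes q^*\cO(-H)\to p^*L(\Delta)\to p^*L(\Delta)|_\Gamma\to0.\]
The map $q$ is finite, and $q_*p^*=\gamma^*\alpha_*$. Pushing forward by $q$ gives
\begin{equation}\label{res}
0\to\gamma^*\cO(\vec e)(-H)\xrightarrow{\ M\ }\gamma^*\cO(\vec f)\to\iota_*L(\Delta)\to0.
\end{equation}
Both $\det M$ and $P$ generate the zeroth Fitting ideal of the cokernel. Hence (3) holds, and $\det M=cP$ for a unit $c$ on $\ff_m\times T$, which is necessarily a unit on $T$. Divide the first row of $M$ by $c$.
\end{proof}

\begin{lem}\label{tobundle}
Assume {\rm(3)}. Every family $M\colon T\to X_P$ fits into an exact sequence \eqref{res}, where $L$ is a line bundle on $C\times T$ with $\alpha_*L\cong\cO(\vec e)$ and $\alpha_*L(\Delta)\cong\cO(\vec f)$.
\end{lem}

\begin{proof}
The map $M$ is injective because $P$ is not a zero divisor. If a matrix in the family had corank at least $2$ at a point of $\ff_m$, then $P$ would vanish there to order at least $2$, and $C$ would be singular. So $M$ is locally equivalent to $\diag(1,\dots,1,P)$, and its cokernel is a line bundle on $C\times T$. Call it $L(\Delta)$. By (B), pushing forward \eqref{res} gives $\cO(\vec f)\cong\alpha_*L(\Delta)$. Twisting by $\cO(-D)$ before pushing forward gives, again by (B),
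\[\alpha_*L\cong\cO(\vec e)\otimes R^1\gamma_*\cO(-H-D)\cong\cO(\vec e).\qedhere\]
\end{proof}

\subsection{Consequences for splitting loci}

\begin{prop}\label{transfer}
Assume {\rm(3)}. If $X_P$ is non-empty of pure dimension $\dim W-\dim R_{k,\delta}$, then $U^{\vec e,\vec f}(C)$ is non-empty of pure dimension $g-u(\vec e)-u(\vec f)+v(\vec e,\vec f)$. If $X_P$ is smooth, then so is $U^{\vec e,\vec f}(C)$.
\end{prop}

\begin{proof}
Write $U=U^{\vec e,\vec f}(C)$. Lemma~\ref{tobundle} defines a morphism $\pi\colon X_P\to U$. Lemma~\ref{tomatrix}, applied to a Poincar\'e bundle, shows that $\pi$ has sections Zariski locally on $U$. In particular, $\pi$ is surjective. If $X_P$ is smooth, then $U$ is locally a retract of a smooth scheme, so it inherits the infinitesimal lifting property and is smooth.

We now find the fibers of $\pi$. Let $M,M'\in X_P$. Since $\gamma_*\coker M=\cO(\vec f)=\gamma_*\coker M'$, an isomorphism between the cokernels lifts uniquely to an isomorphism between the sequences \eqref{res}. Such a lift is a pair $(\xi,\eta)\in\Aut\cO(\vec e)\times\Aut\cO(\vec f)$ with $M'=\eta M\xi^{-1}$, and this equation forces $\det\xi=\det\eta$. So the fibers of $\pi$ are the orbits of the group
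\[G=\{(\xi,\eta):\det\xi=\det\eta\},\]
and each stabilizer is the one-dimensional automorphism group of a line bundle on $C$. By Riemann--Roch, $\dim\Aut\cO(\vec e)=k^2+u(\vec e)$. Every fiber of $\pi$ therefore has dimension
\begin{equation}\label{fiber}
\dim G-1=2k^2-2+u(\vec e)+u(\vec f).
\end{equation}
Riemann--Roch also gives
\[\dim W=2k\delta+k^2(m+2)+v(\vec e,\vec f),\qquad\dim R_{k,\delta}=(k+1)(\delta+1)+\binom{k+1}2m.\]
By \eqref{genus}, the difference of these two numbers is
\begin{equation}\label{total}
\dim W-\dim R_{k,\delta}=2k^2-2+g+v(\vec e,\vec f).
\end{equation}
Under the first hypothesis, the preimage of any non-empty open subset of $U$ has dimension \eqref{total}. Subtracting \eqref{fiber}, we see that every non-empty open subset of $U$ has the asserted dimension.
\end{proof}

\section{Dominance at a bidiagonal matrix and proof of Theorem \ref{main}}\label{dominance}

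We first dispose of necessity, by the same block argument as in \cite[Lemma 3.1]{LV} and \cite[Section 2]{CM}.

\begin{lem}\label{necessary}
If $U^{\vec e,\vec f}(C)$ is non-empty, then {\rm(1)--(3)} hold.
\end{lem}

\begin{proof}
Lemma~\ref{tomatrix} gives (3) and a matrix $M\in W$ with $\det M=P$. If $f_i<e_i$, then $y$ divides $M_{ab}$ whenever $a\le i\le b$. This block has size $i\times(k-i+1)$, so it meets every term of the determinant. Then $y$ divides $P$, contrary to $C\ne D$. If $f_i<e_{i+1}-m$, then $M_{ab}=0$ whenever $a\le i<b$. Then $P$ is a product of forms of degrees $i$ and $k-i$ in $x,y$, which is impossible for a smooth irreducible curve.
\end{proof}

The substance of the theorem lies in the converse.

\begin{prop}\label{key}
If {\rm(1)--(3)} hold, then the differential of $\phi\colon W\to R_{k,\delta}$ is surjective at some point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
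The first assertion is Lemma~\ref{necessary}. Suppose that (1)--(3) hold. By Proposition~\ref{key}, the map of affine spaces $\phi$ is smooth at a point, hence dominant. Its general fiber $X_P$ is therefore non-empty of pure dimension $\dim W-\dim R_{k,\delta}$ \cite[Exercise II.3.22]{Har}. In characteristic zero, its general fiber is also smooth \cite[Corollary III.10.7]{Har}. Now apply Proposition~\ref{transfer}.
\end{proof}

\subsection{The choice of matrix}
From now on assume (1)--(3), and put $d_i=f_i-e_i\ge0$. Consider matrices in $W$ of the form
\[M=\begin{pmatrix}\ell_1&s_1&&\\&\ell_2&\ddots&\\&&\ddots&s_{k-1}\\&&&\ell_k\end{pmatrix},\qquad\ell_i\in R_{1,d_i},\quad s_i\in R_{1,f_i-e_{i+1}},\]
with all other entries zero. Set $s=s_1\cdots s_{k-1}$. Call $M$ \emph{good} if, for all $i\ne j$, the scheme $\{\ell_i=\ell_j=0\}$ is finite (possibly empty) and $s$ vanishes at none of its points.

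Good matrices exist. By (2), we can choose every $s_i$ non-zero. Then choose $\ell_1,\dots,\ell_k$ in turn. By (1) and (A), the space $R_{1,d_j}$ has no base points. So a general $\ell_j$ vanishes on no component of $\{s\ell_1\cdots\ell_{j-1}=0\}$, and at no point of the finite sets $\{\ell_i=s=0\}$ with $i<j$.

\subsection{The lemma for the inductive step}
The following is a form of Max Noether's $AF+BG$ theorem, with the usual proof by the Koszul complex.

\begin{lem}\label{noether}
If $k\ge2$ and $M$ is good, then
\[R_{k,\delta}=\ell_1\,R_{k-1,\delta-d_1}+\ell_k\,R_{k-1,\delta-d_k}+s\,R_{1,f_k-e_1}.\]
\end{lem}

\begin{proof}
Let $Z=\{\ell_1=\ell_k=0\}$. As $Z$ is finite, we have the exact sequence
\begin{equation}\label{koszul}
0\to\cO(-2H-(d_1+d_k)F)\to\cO(-H-d_1F)\oplus\cO(-H-d_kF)\xrightarrow{(\ell_1,\ell_k)}\cI_Z\to0.
\end{equation}
First twist \eqref{koszul} by $H+(f_k-e_1)F$. The left term has no cohomology, by (B). The middle term becomes
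\[\cO((f_k-f_1)F)\oplus\cO((e_k-e_1)F),\]
which has $H^1=0$ by (A), because $f_k\ge f_1$ and $e_k\ge e_1$. Hence $H^1(\cI_Z(H+(f_k-e_1)F))=0$. This means that elements of $R_{1,f_k-e_1}$ take arbitrary values on the scheme $Z$. Since $s$ is invertible on $Z$, for any $Q\in R_{k,\delta}$ there is an $n\in R_{1,f_k-e_1}$ such that $Q-sn$ vanishes on $Z$.

Next twist \eqref{koszul} by $kH+\delta F$. The left term becomes $\cO((k-2)H+(d_2+\dots+d_{k-1})F)$, which has $H^1=0$ by (A). So $Q-sn$ lifts to the middle term, that is, it lies in $\ell_1R_{k-1,\delta-d_1}+\ell_kR_{k-1,\delta-d_k}$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We show by induction on $k$ that $\dd\phi_M$ is surjective for every good $M$. For $k=1$, the map $\phi$ is the identity.

Let $k\ge2$. Delete the first row and column of $M$ to get $M'$, and delete the last row and column of $M$ to get $M''$. These are good matrices for the correspondingly shortened splitting types, which satisfy (1)--(3) with $\delta-d_1$ and $\delta-d_k$ in place of $\delta$. We compute $\det(M+\epsilon N)$ for three kinds of $N\in W$.
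\begin{enumerate}
\item[(i)] If $N$ is zero outside its lower right block $N'$ of size $k-1$, then expanding along the first column gives $\ell_1\det(M'+\epsilon N')$.
\item[(ii)] If $N$ is zero outside its upper left block $N''$ of size $k-1$, then expanding along the last row gives $\ell_k\det(M''+\epsilon N'')$.
\item[(iii)] If $N$ is zero except for its $(k,1)$ entry $n\in R_{1,f_k-e_1}$, we get $\det M\pm\epsilon sn$, because the complementary minor is triangular with diagonal $s_1,\dots,s_{k-1}$.
\end{enumerate}
By (i), (ii) and the inductive hypothesis, the image of $\dd\phi_M$ contains $\ell_1R_{k-1,\delta-d_1}$ and $\ell_kR_{k-1,\delta-d_k}$. By (iii), it contains $sR_{1,f_k-e_1}$. By Lemma~\ref{noether}, it is all of $R_{k,\delta}$. \qed

\medskip
This completes the proof of Theorem~\ref{main}.

\section{Proofs of Corollary \ref{single} and Theorem \ref{plane}}\label{consequences}

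Both are formal consequences of Theorem~\ref{main}, and we deduce them as in \cite[Section 4]{LV}.

\subsection{Proof of Corollary \ref{single}}
The locus $U^{\vec e}(C)$ is the union of the loci $U^{\vec e,\vec f}(C)$ over all $\vec f$. Conditions (1) and (2) say that $f_k\ge e_k$ and that $f_i\ge\max\{e_i,e_{i+1}-m\}$ for $i<k$. Summing these and using (3) gives the stated inequality. Conversely, given the inequality, set $f_i=\max\{e_i,e_{i+1}-m\}$ for $i<k$, and let (3) determine $f_k$. Then $f_k\ge e_k$, so $\vec f$ is non-decreasing and satisfies (1)--(3). \qed

\subsection{Proof of Theorem \ref{plane}}
The splitting type of $L$ is determined by the numbers $h^0(L\otimes\cO_{\pp^2}(n))$, so the variety $U^{\vec e}(C)$ does not depend on the center of projection. Fix a center and blow it up. Plane curves of degree $k$ that avoid it become curves on $\ff_1$ with $\delta=0$, and for these $U^{\vec e}(C)=U^{\vec e,\vec e}(C)$. Conditions (1)--(3) reduce to $e_{i+1}-e_i\le1$, and the codimension in Theorem~\ref{main} is
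\[2u(\vec e)-v(\vec e,\vec e)=\sum_{i,j}\bigl(\max\{0,e_i-e_j-1\}-\max\{0,e_i-e_j-2\}\bigr).\]
Each summand is $1$ if $e_i-e_j\ge2$ and $0$ otherwise. \qed

\end{document}
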